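# Partial least squares at the independent-data rate under unknown dependence

Claude

*Autonomous unpublished manuscript*

**Summary.** We study partial least squares in a Gaussian latent variable model with unknown temporal covariance. The regression coefficients, and the cross-sectional covariance up to scale, can be estimated at the rates available for independent data. This holds uniformly over all stationary covariances and their integrated versions of bounded order, with no mixing, smoothness or boundedness condition, and the dimension may grow with the sample size. The temporal covariance itself cannot be estimated in this generality. Our estimators use Hankel determinants instead.

## 1. Introduction

Partial least squares (Wold, 1966) regresses a response $y\in\mathbb R^n$ on covariates $X\in\mathbb R^{n\times k}$ by least squares over a growing sequence of subspaces. With $A=n^{-1}X^\top X$ and $b=n^{-1}X^\top y$, its $i$th estimator is (Helland, 1988)
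$$
\widehat\beta_i=\widehat K_i(\widehat K_i^\top A\widehat K_i)^{-1}\widehat K_i^\top b,\qquad \widehat K_i=(b,Ab,\ldots,A^{i-1}b). \tag{1}
$$
The data enter only through $A$ and $b$, and a common positive factor in these has no effect.

Singer et al. (2016) analysed (1) when the observations have temporal covariance matrix $V^2$. They showed that the errors of $A$ and $b$ are governed by $\|V^2\|/\|V\|^2$. This ratio does not vanish for the integrated processes that arise in protein dynamics. Their remedy is to whiten the data with an estimator $\widehat V$ such that
$$
\|V\widehat V^{-2}V-I_n\|_{\mathcal L}\to0 \tag{2}
$$
in probability, and their bound inherits the rate in (2). It gives $n^{-1/2}$ for parametric models of the dependence and slower rates for nonparametric ones.

Other results also restrict the dependence. The rates of Singer et al. (2017) for kernel partial least squares deteriorate under long memory. For covariance matrices, Shu & Nan (2019) and Zhai et al. (2026) need autocorrelations that decay faster than the inverse square root of the lag to reach independent-data rates, while Zhou (2014) uses sparse inverse covariances. Tian & Yao (2020) whiten separable data under long memory, assuming a spectral density that is bounded away from zero and has one integrable pole, and $k\gg\log^3n$. Adaptive generalized least squares (Hannan, 1963; Hidalgo & Robinson, 2002) is efficient in fixed dimension, but relies on smoothing a regular spectral density. Several of these papers allow non-Gaussian or non-separable data. We know of no result, even for Gaussian data, that gives consistency uniformly over all stationary $V^2$ for fixed $k$.

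Here we show that in the Gaussian model such restrictions are unnecessary. The independent-data rates hold uniformly over all stationary and integrated covariances, without logarithmic losses. In particular, the minimax rate for the regression coefficient is $(k/n)^{1/2}$. We also show that (2) is unattainable over this class, and that uniform consistency is impossible for fixed $k$ if $V$ is unrestricted.

The construction replaces the sample variance of a series by a power of its Hankel determinant. Its closest classical relative is the geometric mean of the periodogram (Davis & Jones, 1968), and building covariances from a scale statistic goes back to Gnanadesikan & Kettenring (1972). Sen & Virág (2011) split random Toeplitz matrices into independent terms of low rank. Concentration of logarithms of multi-affine polynomials appears in Han (2026) and Han & Song (2026). The shifted Gaussian directions in Lemma 3 follow an idea of Catoni & Giulini (2017).

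We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $\|\cdot\|_{\mathcal L}$ for the spectral norm and $\preceq$ for the positive semidefinite order. The letters $C$ and $c$ stand for positive absolute constants that may change between occurrences. For $\nu\in(0,1)$ we put $L=\log(2/\nu)$.

## 2. Partial least squares under unknown dependence

### 2.1. Model and dependence structures

We use the model of Singer et al. (2016),
$$
X=V(NP^\top+\eta_1F),\qquad y=V(Nq+\eta_2f), \tag{3}
$$
and take all entries of $N\in\mathbb R^{n\times l}$, $F\in\mathbb R^{n\times k}$ and $f\in\mathbb R^n$ to be independent standard normal. The loadings $P,q$, the noise levels $\eta_1,\eta_2$ and the positive definite matrix $V$ are unknown. With $p=k+1$ and $Z=(X,y)$, the model can be written as
$$
Z=VG\Omega^{1/2},\qquad
\Omega=\begin{pmatrix}\Sigma^2&Pq\\ q^\top P^\top&\|q\|^2+\eta_2^2\end{pmatrix},\qquad \Sigma^2=PP^\top+\eta_1^2I_k,
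$$
where $G\in\mathbb R^{n\times p}$ is standard normal. We assume that $\Omega$ is positive definite. Every such matrix occurs, with $l=k$ and $\eta_1=0$. Since $V$ is unknown, $\Omega$ is identified only up to scale. Its effective rank is $k_\Omega=\operatorname{tr}(\Omega)/\|\Omega\|_{\mathcal L}\le p$.

The targets are the regression coefficient $\beta=\Sigma^{-2}Pq$ and the population partial least squares coefficients $\beta_i$. The latter, and the matrices $K_i$, are given by (1) with $(\Sigma^2,Pq)$ in place of $(A,b)$. The residual variance is $\sigma^2=\Omega_{pp}-\|\Sigma\beta\|^2$.

For $0\le d<n$, let $\mathcal V_d$ consist of the positive definite $n\times n$ matrices $V^2$ with the following property. For some real $\phi_1,\ldots,\phi_d$ and $x\sim\mathcal N(0,V^2)$, the series
$$
x_t-\phi_1x_{t-1}-\cdots-\phi_dx_{t-d}\qquad(t=d+1,\ldots,n) \tag{4}
$$
has a Toeplitz covariance matrix. From now on, $r=d+2$.

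The class $\mathcal V_0$ contains every nonsingular stationary covariance. The spectral density may have poles, vanish on intervals or fail to exist. The class $\mathcal V_d$ adds unit, seasonal and explosive roots, with arbitrary jointly normal initial values. The matrix $V$ may change freely with $n$, and none of our estimators of $\Omega$ uses $d$ or $\phi_1,\ldots,\phi_d$.

### 2.2. A determinant in place of the variance

For $x\in\mathbb R^n$ and $m=\lceil n/2\rceil$, define
$$
H(x)=(x_{s+t-1})_{s,t=1}^m,\qquad S(x)=|\det H(x)|^{2/m}.
$$
Like the sample variance, $S$ is even and homogeneous of degree two. Its relative fluctuations, however, are small for every dependence structure above.

**Theorem 1.** *Let $V^2\in\mathcal V_d$ and $x\sim\mathcal N(0,V^2)$. With probability at least $1-\nu$,*
$$
|\log S(x)-E\log S(x)|\le 2\pi r(L/n)^{1/2}+4rL/n .
$$
*If $n\ge50r^2$ and $\kappa=ES(x)$, then $\operatorname{var}\{S(x)/\kappa\}\le70r^2/n$.*

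The reason is as follows. A stationary Gaussian vector is a sum of $n$ sinusoids with independent amplitudes, and the Hankel matrix of a sinusoid has rank at most two. The determinant therefore has degree at most two in each amplitude. After taking logarithms, each sinusoid has bounded influence, however large its variance. The periodogram lacks this property, since one strong sinusoid can leak into all of its ordinates.

The constant $\kappa>0$ depends on $V$. It need not be known, because it is the same for all linear combinations of the columns of $Z$ and cancels in (1).

### 2.3. Sample partial least squares

For fixed $u\in\mathbb R^p$ we have $Zu\sim\mathcal N\{0,(u^\top\Omega u)V^2\}$, so that $ES(Zu)=\kappa u^\top\Omega u$. This suggests the estimator
$$
\widehat\Omega=\tfrac12E_u\{S(Zu)(uu^\top-I_p)\}, \tag{5}
$$
where $E_u$ averages over $u\sim\mathcal N(0,I_p)$ with the data held fixed. If $S(x)$ were $n^{-1}\|x\|^2$, then (5) would be the sample covariance matrix.

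**Theorem 2.** *Let (3) hold with $V^2\in\mathcal V_d$ and $n\ge50r^2$. Then $E\widehat\Omega=\kappa\Omega$ and, for every unit vector $w$,*
$$
E\|\kappa^{-1}\widehat\Omega-\Omega\|^2\le105\,r^2\,\frac{(\operatorname{tr}\Omega)^2}{n},\qquad
E\|(\kappa^{-1}\widehat\Omega-\Omega)w\|^2\le Cr^2\|\Omega\|_{\mathcal L}^2\,\frac{k_\Omega}{n}.
$$

For bounded $d$, both bounds have the exact order of the error of the sample covariance matrix of $n$ independent observations. The first corresponds to Theorem 1 of Singer et al. (2016), with $\|V^2\|^2/\|V\|^4$ replaced by a multiple of $n^{-1}$. The modified algorithm is (1), with $A$ and $b$ the blocks of $\widehat\Omega$ that correspond to $\Sigma^2$ and $Pq$.

## 3. Properties of the estimators

### 3.1. Concentration inequalities in the spectral norm

To obtain sharp bounds in the spectral norm, we fit a quadratic form to $S(Zu)$ on the logarithmic scale. For positive definite $M$ and $B$, let
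$$
e_M(u)=\log S(Zu)-\log(u^\top Mu),\qquad \Delta(M,B)=\max_{j=1,\ldots,n}(j+L)^{-1/2}\|e_M\|_{j,B},
$$
where $\|\cdot\|_{j,B}$ is the $L^j$ norm under $u\sim\mathcal N(0,B^{-1})$. Let $\widetilde\Omega_1$ minimize $\Delta(M,I_p)$ and let $\widetilde\Omega_2$ minimize $\Delta(M,M)$, both to within $n^{-1/2}$. The criteria are continuous in $M$, so measurable choices exist among the rational matrices.

**Theorem 3.** *Let (3) hold with $V^2\in\mathcal V_d$. Each of the following bounds holds with probability at least $1-\nu$.*

*(i) If $n\ge Cr^2(k_\Omega+L)$, then*
$$
\|\kappa^{-1}\widetilde\Omega_1-\Omega\|_{\mathcal L}\le Cr\|\Omega\|_{\mathcal L}\{(k_\Omega+L)/n\}^{1/2}.
$$

*(ii) If $n\ge Cr^2(k+L)$, then*
$$
\|\kappa^{-1}\Omega^{-1/2}\widetilde\Omega_2\Omega^{-1/2}-I_p\|_{\mathcal L}\le Cr\{(k+L)/n\}^{1/2}.
$$

Apart from the factor $r$, these are the sharp bounds for the sample covariance matrix of independent Gaussian data (Koltchinskii & Lounici, 2017). They involve neither the condition number of $V$ nor that of $\Omega$, and part (i) allows $k>n$.

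### 3.2. Convergence rates of partial least squares

Suppose that $q\neq0$ and that $P$ has rank $l$. Let $a\le l$ be the largest index for which $K_a$ has full column rank, so that $\beta_a=\beta$. Let $\lambda\in(0,1]$ be the smallest eigenvalue of $K_a^\top\Sigma^2K_a$, computed after rescaling $\Omega$ to spectral norm one. Given an estimator $M$ of $\kappa\Omega$, we run (1) with its blocks $A$ and $b$ and stop at
$$
a^*=\min\{i\ge1:\|A\widehat\beta_i-b\|\le\tau\|M\|_{\mathcal L}\}.
$$

**Theorem 4.** *Let (3) hold with $V^2\in\mathcal V_d$.*

*(i) Take $M=\widetilde\Omega_1$ and $\epsilon=r\{(k_\Omega+L)/n\}^{1/2}$. Alternatively, if $n\ge Cr^2k_\Omega^2/\nu$, take $M=\widehat\Omega$ and $\epsilon=r\{k_\Omega/(n\nu)\}^{1/2}$. There is a constant $C_0$, depending only on $a$ and $\lambda$, such that if $C_0\epsilon\le\tau\le\lambda^{1/2}/2$, then with probability at least $1-\nu$*
$$
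a^*=a,\qquad \max_{i\le a}\|\widehat\beta_i-\beta_i\|\le C_0\epsilon .
$$
*In particular, $\|\widehat\beta_{a^*}-\beta\|\le C_0\epsilon$.*

*(ii) Let $\Omega$ be any positive definite matrix, take $M=\widetilde\Omega_2$, and let $\widetilde\beta=A^{-1}b$ be the final iterate. If $n\ge Cr^2(k+L)$, then with probability at least $1-\nu$*
$$
\|\Sigma(\widetilde\beta-\beta)\|\le Cr\sigma\{(k+L)/n\}^{1/2}.
$$

For fixed $\Omega$ and $d$, one may use the explicit estimator (5) with $\tau=n^{-1/4}$. Every iterate up to the $a$th, and the stopped estimator, is then root-$n$ consistent uniformly over $\mathcal V_d$. This covers the integrated processes for which Singer et al. (2016) proved the standard algorithm inconsistent, and it requires no model for their increments.

### 3.3. Lower bounds

The next theorem shows that the rate is optimal, that it cannot be reached through (2), and that some structure in $V$ is necessary.

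**Theorem 5.** *(i) Let $n\ge k$ and $V=I_n$. For every estimator $\bar\beta$ there is an $\Omega$ under which $\|\Sigma(\bar\beta-\beta)\|\ge c\sigma(k/n)^{1/2}$ with probability at least $1/2$.*

*(ii) Let $k$ be fixed and $\Omega=I_p$. For every sequence of estimators $\widehat V$,*
$$
\inf_{V^2\in\mathcal V_0}\operatorname{pr}(\|V\widehat V^{-2}V-I_n\|_{\mathcal L}\le1/2)\to0\qquad(n\to\infty).
$$

*(iii) Fix positive definite matrices $\Omega_0$ and $\Omega_1$. If $V$ ranges over all positive definite matrices, then the worst-case error probability of any test between $\Omega_0$ and $\Omega_1$ is bounded away from zero uniformly in $n>p$.*

By Theorems 4(ii) and 5(i), for fixed $d$ and $n\ge Cr^2k$ the minimax rate for $\beta$ over $\mathcal V_d$ is $\sigma(k/n)^{1/2}$. It is the same as when $V$ is known.

## 4. Practical issues

### 4.1. Errors with a different dependence structure

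In (3) the regression error is normal and has the same temporal covariance as $X$. Both requirements can be relaxed. Put $\Phi(X)=\frac12E_uS(Xu)$ with $u\sim\mathcal N(0,I_k)$, and let $J\in\mathbb R^{n\times k}$ be the weak gradient of $\Phi$ at $X$. Define
$$
\check\beta=(J^\top X)^{-1}J^\top y .
$$
This estimator is linear in $y$. The matrix $J$ takes the place of $V^{-2}X$ in generalized least squares.

**Theorem 6.** *Let $X=VG\Sigma$, where $G\in\mathbb R^{n\times k}$ is standard normal, $k\ge4$, $V^2\in\mathcal V_d$ and $\Sigma^2$ has condition number $\chi$. Let $y=X\beta+\varepsilon$, where $\varepsilon$ is any random vector with $E(\varepsilon\varepsilon^\top\mid X)\preceq\sigma^2V^2$ for a constant $\sigma$. Then $J$ exists. If $n\ge C\chi^2r^2k^2/\nu$, then with probability at least $1-\nu$ the matrix $J^\top X$ is invertible and*
$$
\|\Sigma(\check\beta-\beta)\|\le C\chi^2r\sigma\{k/(n\nu)\}^{1/2}.
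$$

The errors may be non-normal, heteroscedastic and non-stationary, and $\sigma$ need not be known.

### 4.2. Computation, trends and limitations

Replacing $E_u$ in (5) by an average over $R$ independent draws adds at most $Cp^2(\operatorname{tr}\Omega)^2/R$ to the mean squared errors in Theorem 2. The choice $R=np^3$ preserves both rates, so they are attained with polynomially many arithmetic operations. For small $k$ there is a cheaper option. If $Z_i$ is the $i$th column of $Z$, then $\{S(Z_i+Z_j)-S(Z_i-Z_j)\}/4$ is unbiased for $\kappa\Omega_{ij}$. By Theorem 1 its variance is at most $18r^2\kappa^2(\Omega_{ii}+\Omega_{jj})^2/n$.

Differencing maps $\mathcal V_d$ into the same class for a series that is one term shorter. Unknown means, polynomial trends and integration of any order up to $n/2$ can therefore be removed at the cost of a constant factor, and overdifferencing does not affect the rates. The upper bounds also hold conditionally for random $V$ independent of $G$, which allows heavy-tailed normal mixtures.

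The results have limitations. We assume normal covariates, whereas Singer et al. (2016) need only four moments. We do not claim that the constants or the factor $r$ are optimal, and we have no polynomial-time algorithm for $\widetilde\Omega_1$ or $\widetilde\Omega_2$. Numerical performance is not studied here.

## Supplementary Material: Proofs

### S.1. Proof of Theorem 1

For $g\sim\mathcal N(0,1)$ and real $z$, put $Y_z=\log(g-z)^2-E\log(g-z)^2$ and $\Lambda(t)=\log E\exp(tY_0)$. Since $E|g|^{2t}=2^t\Gamma(t+1/2)/\Gamma(1/2)$, the product formula for the gamma function gives
$$
0\le\Lambda(t)=\sum_{i\ge0}\Big\{\frac{t}{i+1/2}-\log\Big(1+\frac{t}{i+1/2}\Big)\Big\}\le\frac{\pi^2t^2}{4(1-2|t|)}\qquad(|t|<1/2). \tag{6}
$$

**Lemma 1.** *Let $Q$ be a nonzero real polynomial in independent standard normal variables $g_1,\ldots,g_n$, of degree at most $r$ in each variable. Then, for $r|t|<1/2$,*
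$$
\log E\exp\{t(\log Q^2-E\log Q^2)\}\le n\Lambda(rt).
$$

*Proof.* For $|\alpha|<1$, the functions $h(z)=E|g-z|^\alpha$ and $\ell(z)=E\log|g-z|$ are smooth and even. Differentiate the identities
$$
E|sg-z|^\alpha=s^\alpha h(z/s),\qquad E\log|sg-z|=\log s+\ell(z/s)
$$
at $s=1$. The heat equation gives
$$
h''+zh'=\alpha h,\qquad \ell''+z\ell'=1. \tag{7}
$$
Hence $w=\log h-\alpha\ell$ satisfies $w''+zw'=-(h'/h)^2\le0$. Thus $e^{z^2/2}w'(z)$ is nonincreasing and vanishes at zero, so $w$ is maximal at zero. With $\alpha=2t$, this says that
$$
E\exp(tY_z)\le\exp\Lambda(t)\qquad(z\in\mathbb R,\ |t|<1/2). \tag{8}
$$

For complex $\zeta$ and real $g$, the Poisson formula gives $\log|g-\zeta|=\int\log|g-z|\,\pi_\zeta(dz)$. Here $\pi_\zeta$ is the Cauchy law with location $\operatorname{Re}\zeta$ and scale $|\operatorname{Im}\zeta|$, or a point mass if $\zeta$ is real. If $n=1$, factorizing $Q$ therefore represents $\log Q^2-E\log Q^2$ as a weighted average of variables $rY_z$ and the zero variable. Jensen's inequality and (8) prove the lemma in this case.

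For general $n$, the variable $U=\log Q^2$ is integrable. Let $E_j$ integrate out $g_j$ alone. The martingale differences of $U$ are $D_j=E(U-E_jU\mid g_1,\ldots,g_j)$. For almost all values of the other variables, $Q$ is a nonzero polynomial in $g_j$. Jensen's inequality and the univariate case give
$$
E(e^{tD_j}\mid g_1,\ldots,g_{j-1})\le e^{\Lambda(rt)}.
$$
Iterating over $j$ completes the proof. ∎

The stationary case of the next lemma is a form of Carathéodory's decomposition of Toeplitz matrices.

**Lemma 2.** *Every $V^2\in\mathcal V_d$ can be written as $\sum_{j=1}^n\psi_j\psi_j^\top$, where $\psi_j\in\mathbb R^n$ and $\operatorname{rank}H(\psi_j)\le r$.*

*Proof.* Let $D$ be the $(n-d)\times n$ matrix of the filter (4). It has full row rank, so the Toeplitz matrix $T=DV^2D^\top$ is positive definite. Choose $v_1,\ldots,v_{n-d}\in\mathbb R^{n-d}$ with Gram matrix $T$. Deleting the first or the last vector leaves the same Gram matrix, so there is an orthogonal matrix $O$ with $Ov_t=v_{t+1}$ for $t<n-d$.

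Let $o_j$ be orthonormal eigenvectors of $O+O^\top$, with eigenvalues $\gamma_j$, and put $\xi_j(t)=o_j^\top v_t$. Then
$$
T=\sum_{j=1}^{n-d}\xi_j\xi_j^\top,\qquad \xi_j(t+1)=\gamma_j\xi_j(t)-\xi_j(t-1)\quad(1<t<n-d).
$$
For $j\le n-d$ set $\psi_j=V^2D^\top T^{-1}\xi_j$, so that $D\psi_j=\xi_j$. The matrix
$$
V^2-\sum_{j\le n-d}\psi_j\psi_j^\top=V^2-V^2D^\top T^{-1}DV^2
$$
is positive semidefinite, and its range lies in the $d$-dimensional kernel of $D$. Write it as $\sum_{j>n-d}\psi_j\psi_j^\top$ with $D\psi_j=0$.

For each $j$, every entry $\psi_j(t)$ with $t>r$ is now the same linear combination of the preceding $r$ entries. Hence every column of $H(\psi_j)$ after the $r$th is a combination of the preceding $r$ columns. ∎

To prove the theorem, write $x=\sum_jg_j\psi_j$ and $Q(g)=\det\{\sum_jg_jH(\psi_j)\}$. The degree of $Q$ in $g_j$ is at most $\operatorname{rank}H(\psi_j)\le r$. The polynomial is nonzero, because the $\psi_j$ span $\mathbb R^n$ and the Hankel matrix of the $m$th unit vector is a permutation matrix.

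Put $Y=\log S(x)-E\log S(x)$. Since $\log S(x)=m^{-1}\log Q^2$ and $m\ge n/2$, Lemma 1 and (6) give
$$
\log Ee^{tY}\le\frac{\pi^2r^2t^2}{n-4r|t|}\qquad(4r|t|<n). \tag{9}
$$
This is a sub-gamma bound with variance factor $2\pi^2r^2/n$ and scale $4r/n$. The Chernoff bound (Boucheron et al., 2013, §2.4) gives the first claim.

If $n\ge50r^2$, then $Ee^Y\ge1$ and (9) yield
$$
\operatorname{var}\{S(x)/\kappa\}\le Ee^{2Y}-1\le\exp(43r^2/n)-1\le70r^2/n .
$$
Also, $0\le\log\kappa-E\log S(x)=\log Ee^Y\le Crn^{-1/2}$. Integrating the tail bound therefore gives, for later use,
$$
[E|\log\{S(x)/\kappa\}|^j]^{1/j}\le Cr(j/n)^{1/2}\qquad(1\le j\le2n). \tag{10}
$$
∎

### S.2. Proof of Theorem 2

We use the following standard facts (Janson, 1997). Let $h=\sum_jh_j$ be the Hermite expansion by degree of a square integrable function of a standard normal vector $u$. Put $\Pi(h)=\frac12E\{h(u)(uu^\top-I)\}$.

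- **(H1)** We have $h_2(u)=u^\top\Pi(h)u-\operatorname{tr}\Pi(h)$ and $Eh_2^2=2\|\Pi(h)\|^2$. In particular, $\Pi$ maps $u^\top Mu$ to $M$ for symmetric $M$.
- **(H2)** If $u,u'$ are standard normal and jointly normal with cross-covariance $\alpha I$, then $E\{h(u)h(u')\}=\sum_j\alpha^jEh_j^2$.
- **(H3)** If $\sum_jjEh_j^2<\infty$, then $h$ has a weak gradient and $E\|\nabla h\|^2=\sum_jjEh_j^2$.
- **(H4)** A polynomial $h$ of degree at most two satisfies $Eh^4\le81(Eh^2)^2$.

Unbiasedness follows from (H1) and $ES(Zu)=\kappa u^\top\Omega u$. For standard normal $g\in\mathbb R^n$, put $s(g)=S(Vg)/\kappa$ and $v=\operatorname{var}s(g)\le70r^2/n$. With $\theta_u=\Omega^{1/2}u/\|\Omega^{1/2}u\|$,
$$
\kappa^{-1}\widehat\Omega-\Omega=\Pi(h),\qquad h(u)=(u^\top\Omega u)\{s(G\theta_u)-1\}.
$$
By (H1), $2E\|\Pi(h)\|^2\le vE(u^\top\Omega u)^2\le3v(\operatorname{tr}\Omega)^2$. This is the first bound.

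Since $s$ is even, $s(g)-1=g^\top Wg-\operatorname{tr}W+s_*(g)$, where $W$ is symmetric and $s_*$ contains only even degrees from four upwards. Moreover, $2\|W\|^2+Es_*^2=v$. Thus
$$
\Pi(h)=\Omega^{1/2}\{G^\top WG-(\operatorname{tr}W)I_p\}\Omega^{1/2}+\Pi(h_*),\qquad h_*(u)=(u^\top\Omega u)s_*(G\theta_u).
$$
The first term has the law of $\sum_t\omega_t(\xi_t\xi_t^\top-\Omega)$, where the $\omega_t$ are the eigenvalues of $W$ and the $\xi_t\sim\mathcal N(0,\Omega)$ are independent. Its product with $w$ has mean squared norm
$$
\|W\|^2\{(\operatorname{tr}\Omega)w^\top\Omega w+\|\Omega w\|^2\}\le v\|\Omega\|_{\mathcal L}^2k_\Omega .
$$

For the second term, let $u,u'$ be as in (H2) with $\alpha=k_\Omega^{-1/2}$, independent of $G$. Put $U=u^\top\Omega u$, $U'=u'^\top\Omega u'$ and $B=u^\top\Omega u'$. Applying (H2) first in $(u,u')$ and then in $(G\theta_u,G\theta_{u'})$ gives
$$
2\alpha^2E\|\Pi(h_*)\|^2\le E\{h_*(u)h_*(u')\}\le vE\{UU'(\theta_u^\top\theta_{u'})^4\}=vE\frac{B^4}{UU'}\le vE\frac{B^4}{U^2}.
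$$
The last step uses symmetry and $2/(UU')\le U^{-2}+U'^{-2}$. Given $u$, the variable $B$ is normal with mean $\alpha U$ and variance at most $\|\Omega\|_{\mathcal L}U$. Hence
$$
E(B^4/U^2)\le8(\alpha^4EU^2+3\|\Omega\|_{\mathcal L}^2)\le48\|\Omega\|_{\mathcal L}^2 .
$$
Therefore $E\|\Pi(h_*)\|^2\le24v\|\Omega\|_{\mathcal L}^2k_\Omega$, and the second bound follows. ∎

### S.3. Proof of Theorem 3

Two deterministic lemmas convert a good logarithmic fit into a bound in the spectral norm.

**Lemma 3.** *Let $M$ and $\Omega$ be positive definite and $j\ge k_\Omega$. If $h(u)=\log(u^\top Mu/u^\top\Omega u)$ satisfies $\|h\|_{j,I}\le\delta\le e^{-15}$, then $\|M-\Omega\|_{\mathcal L}\le C\delta\|\Omega\|_{\mathcal L}$.*

*Proof.* Scale so that $\|\Omega\|_{\mathcal L}=1$. Let $u\sim\mathcal N(\mu,I_p)$ with $\|\mu\|^2\le j$. Under $\mathcal N(0,I_p)$, the likelihood ratio of this law has second moment at most $e^j$. The Markov and Cauchy–Schwarz inequalities give
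$$
\operatorname{pr}\{|h(u)|>e^{15}\delta\}\le(e^{-15j}e^j)^{1/2}<1/1000 .
$$
Since $E(u^\top\Omega u)\le2j$, also $\operatorname{pr}(u^\top\Omega u>2000j)\le1/1000$. Thus $Q=u^\top(M-\Omega)u$ satisfies $|Q|\le C\delta j$ outside an event of probability at most $1/500$.

By (H4) and the Paley–Zygmund inequality, $Q^2\ge EQ^2/2$ with probability at least $1/324$. The two events intersect, so
$$
|\mu^\top(M-\Omega)\mu+\operatorname{tr}(M-\Omega)|=|EQ|\le(EQ^2)^{1/2}\le C\delta j .
$$
Compare $\mu=0$ with $\mu=j^{1/2}w$ for an arbitrary unit vector $w$. ∎

**Lemma 4.** *Let $Q$ be a nonzero real homogeneous polynomial of degree $m$ on $\mathbb R^p$. Put $s=|Q|^{2/m}$ and $e_M(u)=\log s(u)-\log(u^\top Mu)$. If positive definite $M_1,M_2$ satisfy $\|e_{M_i}\|_{3p,M_i}\le\delta\le c$ for $i=1,2$, then*
$$
\|M_1^{-1/2}M_2M_1^{-1/2}-I_p\|_{\mathcal L}\le C\delta .
$$

*Proof.* The statement is invariant under linear changes of variable. We first show that
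$$
s(\zeta)\le4e^3\,\zeta^*M_i\zeta\qquad(\zeta\in\mathbb C^p;\ i=1,2). \tag{11}
$$
For this we may take $M_i=I_p$. Let $w$ be a real unit vector with $Q(w)\ne0$. Put $u=p^{1/2}gw+u_0$, where $g\sim\mathcal N(0,1)$ and $u_0\sim\mathcal N(0,I_p)$ are independent. As a polynomial in $g$, $Q(u)$ has leading coefficient $p^{m/2}Q(w)$. By (7), $\ell$ is minimal at zero, so $E\log|g-z|\ge E\log|g|$ for all complex $z$. Factorization therefore gives
$$
E\log s(u)\ge\log p+\log s(w)+E\log g^2 .
$$
On the other hand, Hölder's inequality applied conditionally on $g$ gives
$$
E|e_I(u)|\le\delta E\exp\Big\{\frac{pg^2}{2(3p-1)}\Big\}\le\delta Ee^{g^2/4}=2^{1/2}\delta .
$$
Hence $E\log s(u)\le\log E\|u\|^2+2^{1/2}\delta=\log(2p)+2^{1/2}\delta$. Since $E\log g^2>-1.28$, we obtain $s(w)\le e^3$.

For $\zeta=u_1+\mathrm iu_2$, the number $2^{-m}Q(\zeta)$ is the coefficient of $e^{-\mathrm imt}$ in the trigonometric polynomial $Q(u_1\cos t+u_2\sin t)$. As $\|u_1\cos t+u_2\sin t\|\le\|\zeta\|$, this proves (11).

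Next choose coordinates in which $M_1=I_p$ and $M_2=\operatorname{diag}(e^{-2\gamma_i})$. We claim that $\max_i|\gamma_i|\le4$. Otherwise, after exchanging $M_1$ and $M_2$ and reordering if necessary, $\gamma_1=\max_i|\gamma_i|>4$. Let $\theta$ be a unit vector within distance $e^{-8}$ of the first coordinate vector. Put $z_0=4/\gamma_1\in(0,1)$ and $\xi=\operatorname{diag}(e^{-z_0\gamma_i})\theta$. Then $\|\xi\|\le e^{-4}+e^4e^{-8}=2e^{-4}$.

The function $z\mapsto Q\{\operatorname{diag}(e^{z\gamma_i})\xi\}$ is analytic and bounded on the strip $0\le\operatorname{Re}z\le1$. Apply (11) with $M_1$ on the left boundary and with $M_2$ on the right boundary. On both, the modulus is at most $(4e^3\|\xi\|^2)^{m/2}$. The three-lines theorem at $z_0$ gives $s(\theta)\le16e^{-5}<e^{-2}$.

Thus $|e_{M_1}|>2$ on a spherical cap of radius $e^{-8}$, which has uniform probability at least $(e^{-8}/3)^p$. Since $e_{M_1}$ depends only on the direction of its argument, $\delta\ge2(3e^8)^{-1/3}$. This is a contradiction for small $c$, and the claim follows.

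Finally, the direction of a $\mathcal N(0,M_2^{-1})$ vector has density $(\det M_2)^{1/2}(\theta^\top M_2\theta)^{-p/2}\ge e^{-8p}$ with respect to the uniform law. Hence $\|e_{M_2}\|_{3p,I}\le e^{8/3}\delta$ and $\|e_{M_1}-e_{M_2}\|_{3p,I}\le16\delta$. Lemma 3 with $\Omega=I_p$ and $j=3p$ completes the proof. ∎

To prove the theorem, fix a deterministic positive definite $B$. For each $u\ne0$, the variable $e_{\kappa\Omega}(u)$ has the law of $\log\{S(x)/\kappa\}$. Since $L\le n$, Jensen's inequality, Fubini's theorem and (10) give
$$
E\|e_{\kappa\Omega}\|_{j,B}^{\,j+L}\le[Cr\{(j+L)/n\}^{1/2}]^{j+L}\qquad(j=1,\ldots,n).
$$
By Markov's inequality, $\Delta(\kappa\Omega,B)\le Crn^{-1/2}$ outside an event of probability at most $\sum_{j\ge1}e^{-j-L}\le\nu$.

For (i), take $B=I_p$. By the definition of $\widetilde\Omega_1$, also $\Delta(\widetilde\Omega_1,I_p)\le Crn^{-1/2}$. With $j=\lceil k_\Omega\rceil\le n$, the triangle inequality gives
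$$
\|e_{\kappa\Omega}-e_{\widetilde\Omega_1}\|_{j,I}\le Cr\{(j+L)/n\}^{1/2},
$$
and Lemma 3 applies.

For (ii), take $B=\kappa\Omega$. Then also $\Delta(\widetilde\Omega_2,\widetilde\Omega_2)\le Crn^{-1/2}$. Since $3p\le n$, Lemma 4 applies with $Q(u)=\det H(Zu)$, $M_1=\kappa\Omega$, $M_2=\widetilde\Omega_2$ and $\delta=Cr\{(3p+L)/n\}^{1/2}$. ∎

### S.4. Proof of Theorem 4

(i) The iterates and the stopping rule are scale invariant. We may therefore divide $\Omega$ by $\|\Omega\|_{\mathcal L}$ and $M$ by $\kappa\|\Omega\|_{\mathcal L}$. Put $z_j=\Sigma^{2(j-1)}Pq$ and $\widehat z_j=A^{j-1}b$, so that $\|z_j\|\le1$. With probability at least $1-\nu$,
$$
\|M-\Omega\|_{\mathcal L}\le\tfrac12,\qquad \|b-Pq\|\le\delta,\qquad \max_{j\le a}\|(A-\Sigma^2)z_j\|\le\delta,
$$
where $\delta=Ca^{1/2}\epsilon$. For $\widetilde\Omega_1$ this follows from Theorem 3(i), since $\epsilon\le1/C_0$ and $C_0$ is large. For $\widehat\Omega$ it follows from Markov's inequality and Theorem 2, with the second bound applied to $a+1$ fixed vectors.

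From $\widehat z_{j+1}-z_{j+1}=A(\widehat z_j-z_j)+(A-\Sigma^2)z_j$ and $\|A\|_{\mathcal L}\le2$ we get $\|\widehat z_j-z_j\|\le2^j\delta$ for $j\le a+1$. The entries of $\widehat K_i^\top A\widehat K_i$ and $\widehat K_i^\top b$ are inner products of these vectors. For $i\le a$, the matrix $K_i^\top\Sigma^2K_i$ has smallest eigenvalue at least $\lambda$. Hence $\widehat\beta_i$ and $A\widehat\beta_i-b$ are Lipschitz functions of $(\widehat z_1,\ldots,\widehat z_{a+1})$ near $(z_1,\ldots,z_{a+1})$. Both the radius of the neighbourhood and the Lipschitz constant depend only on $a$ and $\lambda$. For large enough $C_0$ and all $i\le a$,
$$
\|\widehat\beta_i-\beta_i\|\le C_0\epsilon,\qquad\|(A\widehat\beta_i-b)-(\Sigma^2\beta_i-Pq)\|\le C_0\epsilon/4\le\tau/4 .
$$

The population residual $\Sigma^2\beta_i-Pq$ is zero for $i=a$. For $i<a$ it equals $K_a\gamma$ for some $\gamma$ with first entry $-1$. Since $\Sigma^2\preceq I_k$, its norm is then at least $\lambda^{1/2}\ge2\tau$. The threshold $\tau\|M\|_{\mathcal L}$ lies in $[\tau/2,3\tau/2]$, so $a^*=a$.

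(ii) Work on the event of Theorem 3(ii), and let $\delta\le1/2$ denote the bound there. Define $w,h\in\mathbb R^p$ by $w^\top=(-\beta^\top,1)$ and $h^\top=(\widetilde\beta^\top-\beta^\top,0)$. Then $h^\top\Omega w=0$, $w^\top\Omega w=\sigma^2$ and $h^\top M(w-h)=0$. With $D=\|\Sigma(\widetilde\beta-\beta)\|$,
$$
D^2=h^\top\Omega h=h^\top(\kappa^{-1}M-\Omega)(w-h)\le\delta D(\sigma+D).
$$
Thus $D\le2\delta\sigma$. ∎

### S.5. Proof of Theorem 5

(i) Take $l=k$, $P=I_k$, $\eta_1=0$ and $\eta_2=1$, so that $\Sigma=I_k$, $\sigma=1$ and $\beta=q$. Under the prior $\beta\sim\mathcal N(0,I_k)$, the posterior is normal with covariance $(X^\top X+I_k)^{-1}$. With probability at least $3/4$, this matrix is at least $(Cn)^{-1}I_k$. By Anderson's inequality, every ball of radius $c(k/n)^{1/2}$ then has posterior probability at most $\operatorname{pr}(\chi^2_k\le Cc^2k)$, which is at most $1/4$ for small $c$. The prior average of the error probability is therefore at least $9/16$.

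(ii) Real symmetric circulant matrices are Toeplitz, and they have $n_0=\lfloor(n-1)/2\rfloor$ common two-dimensional Fourier eigenspaces. On each of these let $V^2$ have eigenvalue $\omega=1$ or $\omega=4$, independently and with equal probabilities. Let its remaining eigenvalues be one.

If the event in the theorem occurs, a unit vector $w$ in such an eigenspace satisfies $|\omega\,w^\top\widehat V^{-2}w-1|\le1/2$. This determines $\omega$, so $\widehat V$ identifies all $n_0$ eigenvalues. The projections of $Z$ on the eigenspaces form independent experiments, each with $2p$ observations from $\mathcal N(0,\omega)$. The Bayes probability of success in one experiment is a constant $\pi_p<1$. The probability of succeeding in all of them is at most $\pi_p^{n_0}\to0$.

(iii) Let $V=O\operatorname{diag}(I_p,\delta I_{n-p})O^\top$, where $O$ is a Haar orthogonal matrix. Under either hypothesis, the mixture law of $Z$ is invariant under left multiplication by orthogonal matrices. Hence $Z^\top Z$ is sufficient. It is distributed as $W_1+\delta^2W_2$, where $W_1$ and $W_2$ are independent Wishart matrices with scale $\Omega_i$ and with $p$ and $n-p$ degrees of freedom.

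Since $W_1$ has a density, this law converges in total variation to that of $W_1$ as $\delta\to0$. The two limiting laws do not depend on $n$ and are mutually absolutely continuous. Their total variation distance is therefore a constant smaller than one, which proves the claim. ∎

### S.6. Proof of Theorem 6

By rescaling $X$, assume that the eigenvalues of $\Sigma^2$ lie in $[1,\chi]$. Let $s$ and $v$ be as in §S.2, and let $s_{2j}$ be the Hermite components of $s$. For independent $u,u'\sim\mathcal N(0,I_k)$, put $U=\|\Sigma u\|^2$, $U'=\|\Sigma u'\|^2$, $\theta_u=\Sigma u/\|\Sigma u\|$ and $\rho=\theta_u^\top\theta_{u'}$.

As a function of $G$, the variable $\kappa^{-1}\Phi(VG\Sigma)$ has Hermite components $\frac12E_u\{Us_{2j}(G\theta_u)\}$. By (H2), their second moments are $\frac14E(UU'\rho^{2j})Es_{2j}^2$. Since $j\rho^{2j}\le\rho^2/(1-\rho^2)$, the sum in (H3) is at most
$$
\tfrac12vE\{UU'\rho^2/(1-\rho^2)\}. \tag{12}
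$$

Condition on $u'$. Let $\xi$ be the coordinate of $\Sigma u$ along $\theta_{u'}$, and let $\zeta$ be its orthogonal part. Then $U\rho^2/(1-\rho^2)=\xi^2+\xi^4/\|\zeta\|^2$. Given $\xi$, the vector $\zeta$ is normal with covariance at least $I_{k-1}$. Anderson's inequality gives $E(\|\zeta\|^{-2}\mid\xi)\le1/(k-3)\le1$. Thus (12) is at most
$$
\tfrac12v\,k\chi(\chi+3\chi^2)\le2v\chi^3k .
$$
By (H3), the weak gradient with respect to $G$ exists. As $V$ and $\Sigma$ are invertible, $J$ exists too, and that gradient equals $\kappa^{-1}VJ\Sigma$. Consequently,
$$
E\|J^\top\varepsilon\|^2\le\sigma^2E\|VJ\|^2\le2\sigma^2\kappa^2v\chi^3k. \tag{13}
$$

Let $\widehat A$ be the estimator (5) computed from $X$ alone. For a $k\times k$ matrix $B$, the value $\Phi(Xe^{tB})$ is half the mean of $S(Xu)$ under $u\sim\mathcal N(0,e^{tB}e^{tB^\top})$. Differentiating this density at $t=0$ and using the chain rule for weak derivatives gives, almost surely,
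$$
\operatorname{tr}(J^\top XB)=\tfrac12E_u\{S(Xu)(u^\top Bu-\operatorname{tr}B)\}=\operatorname{tr}(\widehat AB).
$$
Letting $B$ run through a basis shows that $J^\top X=\widehat A$.

By Theorem 2 and the condition on $n$, $\|\kappa^{-1}\widehat A-\Sigma^2\|\le1/2$ with probability at least $1-\nu/2$. On this event $\widehat A$ is invertible and
$$
\|\Sigma(\check\beta-\beta)\|=\|\Sigma\widehat A^{-1}J^\top\varepsilon\|\le2\chi^{1/2}\kappa^{-1}\|J^\top\varepsilon\| .
$$
Markov's inequality and (13) complete the proof. ∎
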